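\documentclass[aps,amsmath,showkeys,nofootinbib]{revtex4}

\begin{document}

\title{\bf Antineutron--hole exchange in nuclear disappearance
induced by $n\bar n$ oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nuclear calculations behind the limits on $n\bar n$ oscillations treat
each neutron orbital separately. They omit an exchange term that is of first
order in the $\bar nN$ interaction and does not vanish in large nuclei. We
restore it, keeping the interaction of Friedman and Gal, and solve the
resulting translationally invariant coupled equations for oxygen with a
proven error bound. The reduced lifetime is
$T_R=0.466\times10^{23}$~s$^{-1}$, in place of
$0.517\times10^{23}$~s$^{-1}$. The Super-Kamiokande limit then rises from
$4.7\times10^8$~s to $\tau_{n\bar n}>4.9\times10^8$~s, a systematic shift
that lies within the overall model uncertainty. We also replace the closure
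approximation by an inequality valid for any nuclear wavefunction. It shows
that exchange increases the disappearance width of nuclear matter by at
least 21\%.
\end{abstract}

\keywords{neutron-antineutron oscillations, reduced lifetime, exchange
potential, variational bounds}

\maketitle

\section{Introduction and overview}

The strongest limit on neutron-antineutron oscillations \cite{Kuz70} comes
from the absence of nuclear decays in underground detectors. For a
point-like mixing $\delta m=\hbar/\tau_{n\bar n}$, the disappearance width
per neutron $\Gamma_d$ and the lifetime $T_d$ obey
\begin{equation}
T_d=\frac{\hbar}{\Gamma_d}=T_R\,\tau_{n\bar n}^2~,
\label{eq:TR}
\end{equation}
where the reduced lifetime $T_R$ must be calculated. Super-Kamiokande (SK)
finds $T_d({\rm O})>3.6\times10^{32}$~yr at 90\% confidence level and
deduces $\tau_{n\bar n}>4.7\times10^8$~s \cite{SK21}. Free neutrons give
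$\tau_{n\bar n}>0.86\times10^8$~s \cite{ILL}.

The SK limit uses the value $T_R=0.517\times10^{23}$~s$^{-1}$ of Friedman
and Gal (FG) \cite{FG08}, who combined the method of Dover, Gal and Richard
\cite{DGR83} with an optical potential fitted to antiprotonic atoms
\cite{FGM05}. Barrow {\it et al.} have since applied the method to argon
\cite{Bar20} and to oxygen \cite{Bar22}, obtaining
$0.65\times10^{23}$~s$^{-1}$ for the latter. A separate line of work starts
from the two-body $\bar NN$ interaction, both for complex nuclei
\cite{Alb,HK98} and for the deuteron \cite{deut}.

In Refs.~\cite{FG08,DGR83,Bar20,Bar22} each neutron orbital drives its own
antineutron wave in a spherical optical potential. However, the antineutron
appears where a neutron was, and the Pauli principle has kept other neutrons
of the same spin away from that place. Equivalently, each $\bar nn$ pair
starts with the quantum numbers of an $nn$ pair, so that $L+S$ is even and
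the $^3S_1$ wave is absent. For a short-range, spin-independent interaction
in an $N=Z$ nucleus, a quarter of the absorption is initially missing.
Lowering the core mass number from $A$ to $A-1$ removes only a fraction
$1/A$. Since absorption suppresses the oscillation, the usual calculation
is expected to underestimate $\Gamma_d$.

The missing term is the particle-hole interaction of the Tamm-Dancoff
method, with the antineutron as the particle. It is analogous to the
off-diagonal refractive potential found by Pantaleone for dense neutrino
gases \cite{Pan92}. To our knowledge it has not been included in an
optical-potential calculation of $T_R$. Here we include it to all orders
and obtain
\begin{equation}
T_R({\rm O})=(0.466\pm0.002)\times10^{23}~{\rm s}^{-1}~,\qquad
\tau_{n\bar n}>4.9\times10^8~{\rm s}~.
\label{eq:main}
\end{equation}
The interval encloses the exact solution of the model of
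Sec.~\ref{sec:meth}. The uncertainty of the model itself is larger and is
discussed in Sec.~\ref{sec:sum}.

\section{Methodology}
\label{sec:meth}

\subsection{Coupled equations and width}

Let $\Psi$ be the intrinsic ground state, of energy $E_0$, with one neutron
relabeled as an antineutron. Let $\bar H$ be the Hamiltonian of the
antineutron and the $A-1$ nucleons. To second order in $\delta m$ the
energy shift is $-N(\delta m)^2F$, with
$F=\langle\Psi|(\bar H-E_0)^{-1}|\Psi\rangle$. Hence
\begin{equation}
\Gamma_d=2(\delta m)^2\,{\rm Im}\,F~.
\label{eq:width}
\end{equation}
Write $\Psi=\sum_c u_c({\bf r})\Phi_c$, where ${\bf r}$ is measured from
the center of mass of the core, $\Phi_c$ is a core state with neutron
separation energy $B_c>0$, and $\langle u|u\rangle=1$. Then
$F=\langle u|v\rangle$, where
\begin{equation}
\Big(-\frac{\hbar^2}{2\mu}\nabla^2+B_c\Big)v_c
-\sum_{c'}V_{cc'}({\bf r})\,v_{c'}=u_c~,
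\label{eq:cc}
\end{equation}
and $\mu$ is the reduced mass. We abbreviate this as $({\cal L}-V)v=u$.

The interaction used by FG \cite{FG08,FGM05} is a Gaussian folded with the
nuclear density $\hat\rho$, independent of spin and isospin. Its matrix
between core states is
\begin{equation}
V_{cc'}({\bf r})=\frac{4\pi\hbar^2b_0}{M}\int d^3r'\,g({\bf r}-{\bf r}')\,
\langle\Phi_c|\hat\rho({\bf r}')|\Phi_{c'}\rangle~,\qquad
g({\bf r})=\frac{e^{-r^2/\beta^2}}{\pi^{3/2}\beta^3}~,
\label{eq:V}
\end{equation}
with $b_0=(1.3+1.9\,{\rm i})$~fm, $\beta=0.9$~fm and $M$ the nucleon mass.
Thus $V=U+{\rm i}W$, where $U$ and $W$ are proportional Hermitian matrices
and $W\ge0$. Like FG, we keep the one-hole core states and take the fitted
$b_0$ to account for all other excitations. Their method follows if $V$ is
replaced by a spherical, diagonal potential. We keep the whole matrix.

The size of the difference is seen most easily for a Slater determinant of
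orbitals $\varphi_\alpha$ with a fixed center. In that case
\begin{equation}
\langle\alpha^{-1}|\hat\rho|\gamma^{-1}\rangle
=\rho\,\delta_{\alpha\gamma}-\varphi_\gamma^\dagger\varphi_\alpha~,\qquad
u_\alpha=\varphi_\alpha/\sqrt N~,
\label{eq:hole}
\end{equation}
and therefore
\begin{equation}
\langle u|V|u\rangle=\frac{4\pi\hbar^2b_0}{MN}\int d^3r\,d^3r'\,
g({\bf r}-{\bf r}')\Big[\rho_n({\bf r})\rho({\bf r}')
-\sum_{\sigma\sigma'}|\rho_n({\bf r}\sigma,{\bf r}'\sigma')|^2\Big]~.
\label{eq:fock}
\end{equation}
The last term, built from the neutron density matrix, is the exchange term.
For a spin-saturated nucleus with $\rho_n=\rho/2$ it tends to a quarter of
the direct term as $\beta\to0$, for any $A$.

A lower bound on the width follows directly from Eq.~(\ref{eq:cc}). Put
$K={\cal L}-U$. The imaginary part of
$\langle v|u\rangle=\langle v|K-{\rm i}W|v\rangle$ gives
${\rm Im}\,F=\langle v|W|v\rangle$. The Cauchy-Schwarz inequality gives
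\begin{equation}
1=|\langle(K+{\rm i}W)u|v\rangle|^2
\le\langle u|W+KW^{-1}K|u\rangle\,\langle v|W|v\rangle~,
\end{equation}
where the terms linear in $K$ have canceled. Consequently
\begin{equation}
\Gamma_d\ge\frac{2(\delta m)^2}{\langle u|W+KW^{-1}K|u\rangle}~.
\label{eq:closure}
\end{equation}
This holds for any ground state and any set of core states, and is
informative whenever the denominator is finite. For neutrons bound by a
potential $-U_n$ one has $Ku=(U_n-U)u$. With constant potentials the
right-hand side is then the closure formula of Ref.~\cite{CKK81}, which FG
use as an approximation. The combination $W+KW^{-1}K$ is known from the
variational theory of lossy media \cite{CG94}.

\subsection{Nuclear structure of oxygen}

We describe $^{16}$O by closed oscillator shells, for which the center of
mass separates exactly \cite{ES55}. The length $b=1.75$~fm gives the point
rms radius $(69/32)^{1/2}b=2.57$~fm adopted by FG. The $s$ and $p$ holes
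carry the translationally invariant weights $1/5$ and $4/5$
\cite{MOW83,FG08}. The core densities, including the transition densities,
are derived in the Appendix.

Energies are expressed in units of $\epsilon=\hbar^2/2Mb^2=6.771$~MeV, and
\begin{equation}
{\bf x}=\sqrt{\frac{15}{16}}\,\frac{\bf r}{b}~,\qquad t=x^2~,\qquad
y=\frac{8t}{9}~.
\end{equation}
We set $\beta^2=4b^2/15$, or $\beta=0.904$~fm, which makes the coefficients
rational. The strength of the interaction is then
\begin{equation}
\zeta=\frac{8\pi b_0}{b\,(6\pi/5)^{3/2}}=2.55+3.73\,{\rm i}~.
\end{equation}

Three channels have $J=0$ and the parity of $\Psi$. They pair an
$s_{1/2}$, $p_{3/2}$ or $p_{1/2}$ antineutron with the corresponding hole.
We call the first $s$, and combine the other two into
\begin{equation}
|\!\parallel\rangle=\sqrt{\tfrac23}\,|p_{3/2}\rangle
+\sqrt{\tfrac13}\,|p_{1/2}\rangle~,\qquad
|\!\perp\rangle=\sqrt{\tfrac23}\,|p_{1/2}\rangle
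-\sqrt{\tfrac13}\,|p_{3/2}\rangle~.
\end{equation}
These have $L=S=0$ and $L=S=1$, respectively. The hole orbital points along
${\bf r}$ in the first and is transverse to it in the second. The
separation energies 15.66 and 21.84~MeV of the two $p$ holes become
$B_\parallel=2.92$, $B_\perp=2.616$ and $B_{\parallel\perp}=-0.43$. This
matrix has lowest eigenvalue above 2.31. For the $s$ hole we take $B_s=6$,
or 40.6~MeV, close to the 39~MeV used by SK \cite{SK21}.

Remove from each radial function the factor $x^\ell$ and the normalization
of the $s$ or $p$ overlap, and call the remainder $\phi_c(t)$. The source
is then $(e^{-t/2},e^{-t/2},0)$. The kinetic energy is
$D_\nu=-4t\,\partial_t^2-4\nu\,\partial_t$, with $\nu=\ell+3/2$.
Equation~(\ref{eq:cc}) becomes
\begin{subequations}
\label{eq:sys}
\begin{align}
(D_{3/2}+6)\,\phi_s
-\zeta e^{-y}\,(P_s\phi_s+3yQ\phi_\parallel)&=e^{-t/2}~,\\
(D_{5/2}+2.92)\,\phi_\parallel-0.43\,\phi_\perp
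-\zeta e^{-y}\,(P_\parallel\phi_\parallel+Q\phi_s)&=e^{-t/2}~,\\
(D_{5/2}+2.616)\,\phi_\perp-0.43\,\phi_\parallel
-\zeta e^{-y}\,P_\perp\phi_\perp&=0~,
\end{align}
\end{subequations}
where
\begin{equation}
P_s=\frac{745}{144}+\frac{695}{108}y+\frac{5}{108}y^2,\quad
P_\parallel=\frac{35}{6}+5y,\quad
P_\perp=\frac{35}{6}+\frac{20}{3}y,\quad
Q=\frac{5}{36}(2y-5).
\label{eq:P}
\end{equation}
These equations, with the constants as printed, define our model. Their
operator is symmetric in the bilinear form
\begin{equation}
(\phi,\psi)=\tfrac15(\phi,\psi)_s+\tfrac45(\phi,\psi)_\parallel
+\tfrac45(\phi,\psi)_\perp~,\qquad
(\phi,\psi)_c=\int_0^\infty\frac{t^{\nu-1}dt}{\Gamma(\nu)}\,\phi_c\psi_c~,
\label{eq:form}
\end{equation}
and the scalar product is $\langle\phi|\psi\rangle=(\phi^*,\psi)$.

To isolate the exchange effect we also solve the {\it spherical}
approximation,
\begin{equation}
Q\to0~,\qquad P_\parallel,\,P_\perp\to\tfrac13(P_\parallel+2P_\perp)
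=\frac{35}{6}+\frac{55}{9}y~.
\label{eq:sph}
\end{equation}
The $s_{1/2}$, $p_{3/2}$ and $p_{1/2}$ equations then decouple, as they do
in Ref.~\cite{FG08}.

\subsection{Solution with an error bound}

Let ${\cal A}={\cal L}-V$ and $\theta=\arg b_0$, with $0<\theta<\pi$. Since
$e^{-{\rm i}\theta}V$ is Hermitian and the kinetic energy is positive,
every $w$ in the domain of ${\cal L}$ satisfies
\begin{equation}
|\langle w|{\cal A}w\rangle|\ge
{\rm Re}\,\big({\rm i}e^{-{\rm i}\theta}\langle w|{\cal A}w\rangle\big)
=\sin\theta\,\langle w|{\cal L}|w\rangle
\ge\sin\theta\,\langle w|B|w\rangle~.
\label{eq:coerc}
\end{equation}
The same bound on the modulus holds for the adjoint, so ${\cal A}$ has a
bounded inverse.

Take any trial function $\tilde v$, with residual $R=u-{\cal A}\tilde v$
and error $w=v-\tilde v={\cal A}^{-1}R$. Symmetry of ${\cal A}$ gives
$(u,w)=(v,R)$, and hence an identity of Kato's type \cite{Kat50},
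\begin{equation}
F=\tilde F+(w,R)~,\qquad \tilde F=(u,\tilde v)+(\tilde v,R)~.
\label{eq:kato}
\end{equation}
Both $|(w,R)|$ and $|\langle w|R\rangle|$ are at most
$\langle w|B|w\rangle^{1/2}\langle R|B^{-1}|R\rangle^{1/2}$.
Equation~(\ref{eq:coerc}) therefore gives
$\langle w|B|w\rangle^{1/2}\le\langle R|B^{-1}|R\rangle^{1/2}/\sin\theta$,
and so
\begin{equation}
|F-\tilde F|\le\frac{\langle R|B^{-1}|R\rangle}{\sin\theta}
\le\frac{1}{0.825}\left[\frac15\,\frac{\|R\|_s^2}{6}
+\frac45\,\frac{\|R\|_\parallel^2+\|R\|_\perp^2}{2.31}\right],
\label{eq:err}
\end{equation}
where $\|R\|_c^2=(R^*,R)_c$. The bound does not depend on how $\tilde v$
was found.

We use
\begin{equation}
\tilde\phi_c(t)=\sum_{j=0}^4C_{cj}\,e^{-a_jt}~,\qquad a_j=\frac{5+8j}{18}~,
\label{eq:trial}
\end{equation}
with the coefficients of Table~\ref{tab:trial}. The two rules
\begin{equation}
D_\nu e^{-at}=(4\nu a-4a^2t)\,e^{-at}~,\qquad
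\int_0^\infty\frac{t^{\nu-1}dt}{\Gamma(\nu)}\,t^ke^{-at}
=\frac{\Gamma(\nu+k)}{\Gamma(\nu)\,a^{\nu+k}}
\end{equation}
reduce $\tilde F$ and $\|R\|_c^2$ to finite sums that can be checked by
hand. For example,
$(u,\tilde v)_\parallel=\sum_jC_{\parallel j}[9/(7+4j)]^{5/2}$. The values
are listed in Table~\ref{tab:trial}.

\begin{table}
\caption{Trial coefficients, taken as exact, and the integrals entering
Eqs.~(\ref{eq:kato}) and (\ref{eq:err}).}
\label{tab:trial}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $c=s$ & $c=\,\parallel$ & $c=\,\perp$\\
\hline
\multicolumn{4}{c}{full equations}\\
$C_{c0}$ & $0.0450+0.0116\,{\rm i}$ & $0.0546+0.0173\,{\rm i}$ & $0.0064+0.0053\,{\rm i}$\\
$C_{c1}$ & $-0.028+0.251\,{\rm i}$ & $0.105+0.285\,{\rm i}$ & $-0.050+0.012\,{\rm i}$\\
$C_{c2}$ & $-0.195-0.360\,{\rm i}$ & $-0.888-0.244\,{\rm i}$ & $0.068-0.072\,{\rm i}$\\
$C_{c3}$ & $0.160+0.140\,{\rm i}$ & $1.037-0.274\,{\rm i}$ & $-0.021+0.054\,{\rm i}$\\
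$C_{c4}$ & 0 & $-0.340+0.240\,{\rm i}$ & 0\\
${\rm Im}\,(u,\tilde v)_c$ & 0.08100 & 0.11763 & 0\\
${\rm Im}\,(\tilde v,R)_c$ & 0.00017 & 0.00018 & $-0.00001$\\
$\|R\|_c^2$ & $1.85\times10^{-3}$ & $4.7\times10^{-4}$ & $1.0\times10^{-4}$\\
\hline
\multicolumn{4}{c}{spherical approximation}\\
$C_{c0}$ & $0.0474+0.0047\,{\rm i}$ & $0.0528+0.0170\,{\rm i}$ & as above\\
$C_{c1}$ & $-0.028+0.291\,{\rm i}$ & $0.086+0.309\,{\rm i}$ & as above\\
$C_{c2}$ & $-0.238-0.475\,{\rm i}$ & $-0.949-0.399\,{\rm i}$ & as above\\
$C_{c3}$ & $0.210+0.220\,{\rm i}$ & $1.260-0.128\,{\rm i}$ & as above\\
$C_{c4}$ & 0 & $-0.470+0.220\,{\rm i}$ & 0\\
${\rm Im}\,(u,\tilde v)_c$ & 0.07318 & 0.10901 & 0\\
${\rm Im}\,(\tilde v,R)_c$ & 0.00012 & 0.00016 & $-0.00002$\\
$\|R\|_c^2$ & $3.7\times10^{-3}$ & $5.4\times10^{-4}$ & $1.1\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results}

\subsection{Disappearance width of oxygen}

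For the full equations Table~\ref{tab:trial} gives
${\rm Im}\,\tilde F=0.1105$, and the right-hand side of Eq.~(\ref{eq:err})
is $3.2\times10^{-4}$. For the spherical approximation the two numbers are
0.1020 and $4.3\times10^{-4}$. Allowing for rounding, the exact solutions
satisfy
\begin{equation}
{\rm Im}\,F=\frac{0.1105\pm0.0004}{\epsilon}~~({\rm full})~,\qquad
{\rm Im}\,F=\frac{0.1020\pm0.0005}{\epsilon}~~({\rm spherical})~.
\end{equation}
Equations~(\ref{eq:TR}) and (\ref{eq:width}) convert these into the entries
of Table~\ref{tab:res}, and into the result (\ref{eq:main}). The least
favorable end of the interval gives $\tau_{n\bar n}>4.93\times10^8$~s.

\begin{table}
\caption{Results for $^{16}$O. All limits use
$T_d>3.6\times10^{32}$~yr \cite{SK21}. Their third digit is shown only for
comparison.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccc}
calculation & $\Gamma_d/(\delta m)^2$ (MeV$^{-1}$) &
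$T_R$ ($10^{23}$~s$^{-1}$) & limit on $\tau_{n\bar n}$ ($10^8$~s)\\
\hline
Barrow {\it et al.} \cite{Bar22} & 0.0234 & 0.65 & 4.18\\
FG \cite{FG08}, adopted by SK & 0.0294 & 0.517 & 4.69\\
this work, spherical & $0.0301\pm0.0002$ & $0.504\pm0.003$ & 4.75\\
this work, full & $0.0326\pm0.0002$ & $0.466\pm0.002$ & 4.94\\
\end{tabular}
\end{ruledtabular}
\end{table}

The spherical approximation agrees with FG to 2.5\%, although they use
Woods-Saxon orbitals and nothing was adjusted to their width. Restoring the
full matrix increases the width by $(8.3\pm1.0)\%$. Most of the improvement
therefore comes from exchange. Applying this percentage to the FG width
instead would give the estimate $\tau_{n\bar n}>4.88\times10^8$~s.

\subsection{Dependence on the interaction}

The effect of the fit errors can be bounded without solving the equations
again. By Eq.~(\ref{eq:coerc}), $F$ is analytic for ${\rm Im}\,b_0>0$, so
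$\Gamma_d$ is a positive harmonic function of $b_0$. Harnack's inequality
for the half-plane gives
\begin{equation}
e^{-d}\le\frac{\Gamma_d(b_0')}{\Gamma_d(b_0)}\le e^{d}~,\qquad
\cosh d=1+\frac{|b_0'-b_0|^2}{2\,{\rm Im}\,b_0\;{\rm Im}\,b_0'}~.
\label{eq:harnack}
\end{equation}
This is true for every nucleus. The errors of $\pm0.1$~fm on the real and
imaginary parts of $b_0$ \cite{FGM05} imply $d<0.078$. The oxygen limit thus
exceeds $4.74\times10^8$~s throughout that error box, which is still above
the central value based on FG.

The atomic fits do not fix a spin-spin force, which is absent from
Eq.~(\ref{eq:V}). Suppose that the $\bar nn$ interaction is multiplied by
$1+\xi\,\boldsymbol\sigma_{\bar n}\cdot\boldsymbol\sigma_n$, with $\xi$
real. This adds $-3\xi\zeta{\cal H}$ to $V$ in the $S=0$ channels and
$\xi\zeta{\cal H}$ in the small $S=1$ channel, where ${\cal H}$ is the
folded spin density given in the Appendix. To first order
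$\delta F=(v,\delta V\,v)$. The trial function gives
${\rm Im}\,[\zeta(\tilde v,{\cal H}\tilde v)]=-0.017$, and hence the
estimate
\begin{equation}
\Gamma_d(\xi)\approx(1+0.46\,\xi)\,\Gamma_d(0)~.
\end{equation}
As a rough guide, the singlet and triplet widths of protonium,
$1200\pm250$ and $940\pm80$~eV \cite{Aug99}, suggest $\xi\approx-0.07$.
This would lower the limit on $\tau_{n\bar n}$ by less than 2\%.

\subsection{Nuclear matter}

Consider symmetric nuclear matter of density $\rho$, with a constant
neutron potential $-U_n$. The holes are labeled by momenta in the Fermi
sphere, $u$ is constant on that sphere, and ${\cal L}=U_n$.
Equation~(\ref{eq:hole}) gives
\begin{equation}
W=W_0\Big(1-\frac X4\Big)~,\qquad
(Xv)({\bf k})=\frac{3}{4\pi k_F^3}\int_{k'<k_F}d^3k'\,
e^{-\beta^2({\bf k}-{\bf k}')^2/4}\,v({\bf k}')~,
\end{equation}
where $W_0=4\pi\hbar^2\rho\,{\rm Im}\,b_0/M$. The real part is $U=\eta W$,
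with $\eta=13/19$.

The kernel lies between 0 and 1, so $\|X\|\le1$ and $W^{-1}\le4/(3W_0)$.
The mean of $({\bf k}-{\bf k}')^2$ is $6k_F^2/5$, so Jensen's inequality
gives $\langle u|X|u\rangle\ge\exp(-3\beta^2k_F^2/10)$. From
Eq.~(\ref{eq:closure}),
\begin{equation}
\frac{2(\delta m)^2}{\Gamma_d}\le
(1+\eta^2)\,W_0\Big(1-\tfrac14e^{-3\beta^2k_F^2/10}\Big)
-2\eta U_n+\frac{4U_n^2}{3W_0}~.
\label{eq:matter}
\end{equation}
Without exchange the left-hand side equals
$(1+\eta^2)W_0-2\eta U_n+U_n^2/W_0$.

Take $\rho=0.16$~fm$^{-3}$, so that $k_F=1.333$~fm$^{-1}$ and
$W_0=158.4$~MeV, together with $\beta=0.9$~fm and the FG depth for iron,
$U_n=51.1$~MeV. The bound (\ref{eq:matter}) is 147~MeV, against 179~MeV
without exchange. The width therefore increases by at least 21\%. This
suggests that argon and iron need a larger correction than oxygen, but we
have not calculated them.

\section{Summary}
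\label{sec:sum}

The interaction that generates the antineutron optical potential also
couples the neutron holes to one another. Including this coupling, with no
new interaction parameter, gives a reduced lifetime for oxygen 10\% below
the value in use and the limit $\tau_{n\bar n}>4.9\times10^8$~s. The
uncertainties are of three kinds.
\begin{itemize}
\item The error made in solving the coupled equations is bounded by
Eq.~(\ref{eq:err}). It is below 0.2\% in $\tau_{n\bar n}$.
\item The effect of the quoted errors on $b_0$ is bounded by
Eq.~(\ref{eq:harnack}). It is below 4\% in $\tau_{n\bar n}$.
\item The assumptions shared with FG are not bounded here. They include
closed shells, sharp hole energies, a local spin-independent interaction,
and its extrapolation from the far surface into the nucleus. FG estimate an
overall uncertainty of 10\%--15\% in $\tau_{n\bar n}$, which exceeds the
5\% shift found here.
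\end{itemize}
We have used the published SK lifetime limit unchanged. Exchange lowers the
share of annihilations on neutrons, and a future determination of the
detection efficiency could take this into account. Direct two-nucleon
$\Delta B=2$ operators are a separate contribution and are not included.

\section*{Appendix: intrinsic transition densities}

Set $b=1$ and suppress the common spin factor. Let $|s\rangle$ and
$|i\rangle$, $i=1,2,3$, be the shell-model states with a hole in the $s$
orbital or in a Cartesian $p$ orbital. The closed shell is
\begin{equation}
\tfrac12\Big[\varphi_s({\bf r}_1)|s\rangle
+\sum_i\varphi_i({\bf r}_1)|i\rangle\Big]~.
\label{eq:shell}
\end{equation}
Let ${\bf Y}=\sqrt{15}\,{\bf R}_{\rm core}$, with oscillator states
$|0\rangle$ and $|1_i\rangle$. The $p$ holes have the minimum number of
quanta, so $|i\rangle=\Phi_i|0\rangle$.

The lowering operator of the total center of mass,
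$({\bf c}_1+\sqrt{15}\,{\bf c}_Y)/4$, annihilates the state
(\ref{eq:shell}). Thus $c_{Y,i}|s\rangle=-|i\rangle/\sqrt{15}$, and
normalization gives
\begin{equation}
|s\rangle=\sqrt{\tfrac45}\,\Phi_s|0\rangle
-\tfrac1{\sqrt{15}}\sum_i\Phi_i|1_i\rangle~.
\label{eq:shole}
\end{equation}
In terms of ${\bf x}=(\sqrt{15}\,{\bf r}_1-{\bf Y})/4$, the intrinsic part
of (\ref{eq:shell}) is then
\begin{equation}
\Psi=\sqrt{\tfrac15}\,\varphi_s({\bf x})\Phi_s
+\sqrt{\tfrac4{15}}\sum_i\varphi_i({\bf x})\Phi_i~.
\label{eq:psi}
\end{equation}

The density operator $\sum_ke^{{\rm i}{\bf q}\cdot{\bf r}_k}$ of the core
is $e^{{\rm i}{\bf q}\cdot{\bf Y}/\sqrt{15}}$ times an intrinsic operator.
Denote the matrix elements of the latter by $f_{cc'}e^{-7q^2/30}$. Those of
the former are $e^{-q^2/60}$ times $1$, ${\rm i}q_i/\sqrt{30}$ and
$\delta_{ij}-q_iq_j/30$ for the pairs $(0,0)$, $(0,1_i)$ and $(1_i,1_j)$.
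The closed-shell form factor is $(16-2q^2)e^{-q^2/4}$. Inserting
Eq.~(\ref{eq:shole}) into Eq.~(\ref{eq:hole}) and canceling $e^{-q^2/4}$,
we obtain
\begin{align}
(15-2q^2)\delta_{ij}+\tfrac12q_iq_j&=f_{ij}~,\nonumber\\
-\frac{{\rm i}q_j}{\sqrt2}&=\sqrt{\tfrac45}\,f_{js}
-\frac{\rm i}{15\sqrt2}\sum_iq_if_{ji}~,
\label{eq:lin}\\
15-2q^2&=\tfrac45f_{ss}
-\frac{2{\rm i}}{15\sqrt2}\sqrt{\tfrac45}\sum_iq_if_{is}
+\frac1{15}\sum_{ij}\Big(\delta_{ij}-\frac{q_iq_j}{30}\Big)f_{ij}~.
\nonumber
\end{align}
The solution is
\begin{equation}
f_{js}=f_{sj}=-\frac{{\rm i}q_jq^2}{4\sqrt{10}}~,\qquad
f_{ss}=15-2q^2+\frac{q^4}{240}~.
\end{equation}
As a check, these expressions and Eq.~(\ref{eq:psi}) give
\begin{equation}
\Big\langle\sum_{k>1}e^{{\rm i}{\bf q}\cdot({\bf r}_k-{\bf r}_1)}\Big\rangle
=\Big(15-4q^2+\frac{3q^4}{16}\Big)e^{-q^2/2}~.
\end{equation}
This equals the direct-minus-exchange result
$[(4-q^2/2)^2-(1+q^4/16)]e^{-q^2/2}$ calculated from the Slater
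determinant.

Folding with $g$ changes the Gaussian to $e^{-\lambda q^2/4}$, where
$\lambda=14/15+\beta^2=6/5$. Its Fourier transform is
$(\pi\lambda)^{-3/2}e^{-y}$, with $y=r^2/\lambda=8t/9$. The polynomial
factors transform as
\begin{equation}
q_iq_j\to\frac{2\delta_{ij}-4y\hat r_i\hat r_j}{\lambda}~,\quad
-{\rm i}q_jq^2\to\frac{4r_j(2y-5)}{\lambda^2}~,\quad
q^4\to\frac{60-80y+16y^2}{\lambda^2}~.
\end{equation}
Then $f_{ss}$ gives $P_s$, and the longitudinal and transverse parts of
$f_{ij}$ give $P_\parallel$ and $P_\perp$. The transition element becomes
$r(2y-5)/(\sqrt{10}\,\lambda^2)$. By Eq.~(\ref{eq:psi}), the factors
removed from the $p$ and $s$ radial functions have the ratio
$\sqrt{8/3}\,x$. Dividing the transition element by this ratio gives $Q$,
and multiplying by it gives $3yQ$. This establishes Eqs.~(\ref{eq:sys}) and
(\ref{eq:P}).

Only the hole contributes to the spin density, so the left-hand sides of
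Eq.~(\ref{eq:lin}) are replaced by $\delta_{ij}-q_iq_j/2$,
${\rm i}q_j/\sqrt2$ and 1. The same steps show that ${\cal H}$ is the
matrix multiplying $\zeta$ in $V$, with
\begin{equation}
P_s\to\frac{361}{432}+\frac{23}{324}y+\frac{5}{324}y^2,\quad
P_\parallel\to\frac16+\frac53y,\quad
P_\perp\to\frac16,\quad
Q\to\frac{71}{108}+\frac{5}{54}y.
\end{equation}

\end{document}
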